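# Fluctuation-response inequality at finite amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fluctuation-response inequality of Dechant and Sasa involves only the variance of an observable if the perturbation is infinitesimal, but all of its cumulants otherwise. We show that, for Markov dynamics and observables that accumulate along the trajectory, the variance suffices at any amplitude. We find the smallest constant relating the squared response to the variance. It is built from $\chi^2$-divergences of short trajectory segments and grows only linearly in time. If the logarithmic rates of a stationary jump process are changed by a total amount $\ell$, the linear-response inequality holds without error terms once the Kullback-Leibler divergence is multiplied by $e^\ell$, and no smaller factor is possible. For particle transport, the diffusivity bounds the change in velocity under a finite force. Finally, we bound the response of steady-state currents by current fluctuations and entropy production, with optimal coefficients and without the dynamical activity.

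---

Near equilibrium, spontaneous fluctuations determine how a system responds to a perturbation [1]. Far from equilibrium they no longer determine the response, but they still limit it. Let $\delta r=\langle r\rangle^b-\langle r\rangle^a$ be the change in the average of an observable between a reference system $a$ and a perturbed system $b$. Dechant and Sasa [2] obtained the fluctuation-response inequality (FRI), which for $\delta r\ge0$ reads

$$\delta r\le\inf_{h>0}\frac{K^a_{\Delta r}(h)+D_{\rm KL}^{b\|a}}{h}.\tag{1}$$

Here $K^a_{\Delta r}$ is the cumulant generating function of $\Delta r=r-\langle r\rangle^a$ and $D^{b\|a}_{\rm KL}$ is the Kullback-Leibler (KL) divergence; see also Ref. [3]. To leading order in a weak perturbation, only the variance survives,

$$(\delta r)^2\le 2D_{\rm KL}^{b\|a}\,\langle\Delta r^2\rangle^a.\tag{2}$$

This form implies the thermodynamic uncertainty relation (TUR) [4,5]. It has since been sharpened into exact fluctuation-response relations [6–8] and into response uncertainty relations [6,9,10], all within linear response.

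The known bounds for finite perturbations each give something up. Equation (1) is sensitive to rare events that have no effect on the response. Its relatives need tail parameters [11] or functional inequalities [12], and integrating Eq. (2) needs the variance in intermediate systems [13]. The Hammersley-Chapman-Robbins (HCR) inequality [14,15],

$$(\delta r)^2\le\chi^2(P^b\|P^a)\,\langle\Delta r^2\rangle^a,\tag{3}$$

needs only the variance, but the $\chi^2$-divergence between path probabilities grows exponentially in time [16]. The closest result is that of Bao and Liang [17], who relate the finite steady-state response to the linear one when a single edge or state of a network is perturbed. Their extension to several edges again involves intermediate systems, and they name multi-edge, time-dependent and continuous-space perturbations as open directions.

Equation (2) also has a weakness within linear response. The KL divergence counts the jumps along the perturbed transitions, so it diverges when these become fast, even if all currents stay finite. Dissipation can replace this dynamical activity when only kinetic barriers are changed [6,9,10]. For driving forces, the general bounds known to us contain the activity [6,10] or other kinetic coefficients [18].

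In this article, we address both limitations. Our first main result is an FRI that holds at any amplitude, involves only the variance and has the optimal constant. It is one end of a family of bounds whose other end implies Eq. (1). Our second main result is the sharp factor by which Eq. (2) must be corrected for a finite perturbation of any number of transition rates. Our third main result extends the bound on mobility by diffusivity to finite forces. Our fourth main result is an FRI for currents that contains no activity and recovers the fluctuation-dissipation theorem in equilibrium.

## I. Local fluctuation-response inequality

Let $\omega=\{x(t)\}_{t\in[0,\mathcal T]}$ be a trajectory in discrete or continuous time. We assume that the reference process $P^a$ is Markovian, with arbitrary state space, initial state and time dependence. The perturbed process $P^b$ need not be Markovian.

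We cover $[0,\mathcal T]$ by windows $I_k=[s_k,t_k]$, $k=1,\dots,n$, where $s_k$ and $t_k$ increase with $k$ and $s_{k+1}\le t_k$. The overlap $O_k=[s_{k+1},t_k]$ may be a single instant. Writing $\omega_I$ for the segment of the trajectory in $I$, we consider observables

$$r(\omega)=\sum_{k=1}^n r_k(\omega_{I_k}),\qquad\langle r_k^2\rangle^a<\infty.\tag{4}$$

Currents, occupation times, work and heat have this form for arbitrarily short windows. Time-averaged correlations at lag $\tau$ have it when the overlaps have length $\tau$.

Let $\Lambda_I(\omega_I)$ be the ratio of the probabilities of the segment $\omega_I$ in $b$ and in $a$. We assume that it exists and that $\chi^2_I=\langle(\Lambda_I-1)^2\rangle^a$ is finite for each window. Averaging $\Lambda_{I_k}$ at fixed $\omega_{O_{k-1}}$ gives $\Lambda_{O_{k-1}}$. By the Markov property, also fixing the earlier part of the trajectory changes nothing. The same holds for the future, so that

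$$\big\langle\Lambda_{I_k}\,\big|\,\omega_{[0,t_{k-1}]}\big\rangle^a=\Lambda_{O_{k-1}},\qquad\big\langle\Lambda_{I_k}\,\big|\,\omega_{[s_{k+1},\mathcal T]}\big\rangle^a=\Lambda_{O_k}.\tag{5}$$

We now define $Y=\sum_{k=1}^n\Lambda_{I_k}-\sum_{k=1}^{n-1}\Lambda_{O_k}-1$. For any $m$, its terms can be grouped as

$$Y=(\Lambda_{I_m}-1)+\sum_{k>m}(\Lambda_{I_k}-\Lambda_{O_{k-1}})+\sum_{k<m}(\Lambda_{I_k}-\Lambda_{O_k}).\tag{6}$$

For $k>m$ we have $I_m\subset[0,t_{k-1}]$, and for $k<m$ we have $I_m\subset[s_{k+1},\mathcal T]$. By Eq. (5), every term in the two sums therefore has zero average at fixed $\omega_{I_m}$. It follows that $\langle Y\rangle^a=0$ and $\langle Yr_m\rangle^a=\langle r_m\rangle^b-\langle r_m\rangle^a$. Summing over $m$ gives the exact relation

$$\delta r=\langle Y\,\Delta r\rangle^a.\tag{7}$$

Since $Y$ is itself of the form (4), we may set $r=Y$. With $\langle\Lambda_I\rangle^b-\langle\Lambda_I\rangle^a=\chi^2_I$, we find

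$$\langle Y^2\rangle^a=\sum_{k=1}^n\chi^2_{I_k}-\sum_{k=1}^{n-1}\chi^2_{O_k}\equiv C^{b\|a}.\tag{8}$$

We call $C^{b\|a}$ the cost of the perturbation. The Cauchy-Schwarz inequality applied to Eq. (7) yields

$$\boxed{(\delta r)^2\le C^{b\|a}\,\langle\Delta r^2\rangle^a.}\tag{9}$$

This local FRI is our first main result. It is an equality for $r=Y$. Thus, for every pair of processes, $C^{b\|a}$ is the smallest constant valid for all observables (4). In particular, it never exceeds the constant in Eq. (3), which is the case $n=1$.

The gain is clearest when both processes are stationary. Then $\chi^2_I=\chi^2(|I|)$, and windows of length $\tau+\Delta t$ shifted in steps of $\Delta t$ give

$$C^{b\|a}=\chi^2(\tau)+(\mathcal T-\tau)\,\frac{\chi^2(\tau+\Delta t)-\chi^2(\tau)}{\Delta t}.\tag{10}$$

For $\Delta t\to0$, the exponentially growing function $\chi^2(\mathcal T)$ is replaced by its tangent at the memory time $\tau$ of the observable.

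### A. Relation to the Kullback-Leibler bound

For $0<\lambda<1$, the mixture $(1-\lambda)P^a+\lambda P^b$ has likelihood ratios $\Lambda^\lambda_I=1+\lambda(\Lambda_I-1)>0$, which also obey Eq. (5). We define

$$Q=\prod_{k=1}^n\Lambda^\lambda_{I_k}\Big/\prod_{k=1}^{n-1}\Lambda^\lambda_{O_k}\tag{11}$$

and group its factors as in Eq. (6). Using Eq. (5), we average out the factors $k=n,\dots,m+1$ and then $k=1,\dots,m-1$. This leaves $\Lambda^\lambda_{I_m}$.

Hence $QP^a$ is a probability distribution that agrees with the mixture on every window. Its average of $r$ is $\langle r\rangle^a+\lambda\,\delta r$, and its KL divergence from $P^a$ is

$$\mathcal D(\lambda)=\sum_k\big\langle\Lambda^\lambda_{I_k}\ln\Lambda^\lambda_{I_k}\big\rangle^a-\sum_k\big\langle\Lambda^\lambda_{O_k}\ln\Lambda^\lambda_{O_k}\big\rangle^a.$$

Applying Eq. (1) to this distribution gives, for $\delta r\ge0$,

$$\delta r\le\inf_{0<\lambda<1}\ \inf_{h>0}\ \frac{K^a_{\Delta r}(h)+\mathcal D(\lambda)}{\lambda h}.\tag{12}$$

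The quantity $\mathcal D(\lambda)$ is also the average of $\ln Q$ in the mixture. By Gibbs' inequality it is at most the KL divergence of the mixture from $P^a$, which by convexity is at most $\lambda D^{b\|a}_{\rm KL}$. Taking $\lambda\to1$ shows that Eq. (12) is never weaker than Eq. (1).

For $\lambda\to0$, dominated convergence gives $\mathcal D(\lambda)/\lambda^2\to C^{b\|a}/2$. If $K^a_{\Delta r}$ is finite near zero, the choice $h=\lambda(C^{b\|a}/\langle\Delta r^2\rangle^a)^{1/2}$ then reproduces Eq. (9). Section III B shows that the improvement over both Eqs. (1) and (3) can be arbitrarily large.

### B. Physical interpretation of the cost

Now let $b$ be Markovian as well, and let $\rho(x,t)=p^b(x,t)/p^a(x,t)$ be the ratio of the one-time probabilities. We take touching windows of length $\Delta t$. Then $\Lambda_{[t,t+\Delta t]}=\rho(x(t),t)\,E$, where $E$ is the likelihood ratio at fixed $x(t)$. Equation (8) becomes the initial divergence $\chi^2_0$ plus one term $\langle\rho^2(E^2-1)\rangle^a$ per window.

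Consider first a jump process on finitely many states, with $p^a_j(0)>0$. The rates from $j$ to $i$ are $W^a_{ij}(t)$ and $W^b_{ij}=W^a_{ij}e^{Z_{ij}}$, with $W^a$ and $Z$ continuous in time. We write $q_{ij}=W_{ij}p_j$ for the one-way fluxes and $N_{ij}$ for the jump counts. The observables of interest are additive,

$$r=\sum_{i\ne j}\int_0^{\mathcal T}d_{ij}(t)\,dN_{ij}+\int_0^{\mathcal T}f_{x(t)}(t)\,dt,\tag{13}$$

up to a function of the initial state. Adding the contributions of one jump and of no jump gives

$$\langle E^2\,|\,x(t)=j\rangle^a=1+\Delta t\sum_iW^a_{ij}(e^{Z_{ij}}-1)^2+o(\Delta t).$$

For $\Delta t\to0$, we therefore obtain

$$C^{b\|a}=\chi^2_0+\int_0^{\mathcal T}dt\sum_{i\ne j}q^a_{ij}\,\rho_j^2\,(e^{Z_{ij}}-1)^2.\tag{14}$$

This limit remains optimal. The additive observable

$$Y=\rho_{x(0)}(0)-1+\sum_{i\ne j}\int_0^{\mathcal T}\rho_j(e^{Z_{ij}}-1)\big(dN_{ij}-W^a_{ij}\delta_{x(t),j}\,dt\big)$$

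has zero mean in $a$, and both its variance in $a$ and its mean in $b$ equal Eq. (14).

Consider next a diffusion $\dot{\boldsymbol x}=\boldsymbol a+\sqrt{2\boldsymbol B}\cdot\boldsymbol\xi$ on a periodic cell, with smooth coefficients, positive definite $\boldsymbol B$ and smooth positive densities. The perturbation adds $\boldsymbol\alpha$ to the drift. By Girsanov's formula, $E^2$ equals the likelihood ratio for the drift $\boldsymbol a+2\boldsymbol\alpha$ times $\exp(\frac12\int\boldsymbol\alpha^T\boldsymbol B^{-1}\boldsymbol\alpha\,dt)$. This gives

$$C^{b\|a}=\chi^2_0+\frac12\int_0^{\mathcal T}dt\,\big\langle\rho^2\,\boldsymbol\alpha^T\boldsymbol B^{-1}\boldsymbol\alpha\big\rangle^a.\tag{15}$$

To leading order, both costs equal $2D^{b\|a}_{\rm KL}$, and Eq. (9) becomes Eq. (2). At finite amplitude, an additive observable responds exactly as it would in linear response to a perturbation weighted by $\rho$.

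The same structure controls higher-order response. For a smooth family of rates $W^\epsilon$ with fixed initial state, Appendix A gives the optimal bound at $\epsilon=0$,

$$\big(\partial_\epsilon^n\langle r\rangle\big)^2\le\langle\Delta r^2\rangle^0\int_0^{\mathcal T}dt\sum_{i\ne j}\frac{\big(\partial^n_\epsilon[(W^\epsilon_{ij}-W^0_{ij})p^\epsilon_j]\big)^2}{q^0_{ij}}.\tag{16}$$

For constant irreducible rates, the integral grows at most linearly in $\mathcal T$. The constant in the nonlinear FRI of Zheng and Lu [19], which covers all path observables, grows as $\mathcal T^n$.

### C. Bounds from the size of the perturbation

The cost depends on the perturbed state through $\rho$. To remove this dependence, let $\Gamma\ge1$ be the largest factor by which the perturbation raises or lowers any $p_j$ or $q_{ij}$ during $[0,\mathcal T]$. With $\Phi(u)=u\ln u-u+1$, the KL divergence of the jump process is [2]

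$$D^{b\|a}_{\rm KL}=\sum_jp^a_j(0)\,\Phi(\rho_j(0))+\int_0^{\mathcal T}dt\sum_{i\ne j}q^a_{ij}\,\rho_j\,\Phi(e^{Z_{ij}}).$$

Since $\Phi''(u)=1/u$, Taylor's theorem gives $(u-1)^2\le2\max(1,u)\,\Phi(u)$. A term-by-term comparison with Eq. (14) then shows that

$$C^{b\|a}\le2\Gamma D^{b\|a}_{\rm KL}.\tag{17}$$

Now let the rates be time-independent and irreducible, and let $a$ be stationary. System $b$ may start either in the steady state of $a$, which describes a sudden switch, or in its own steady state. We define the size of the perturbation as

$$\ell=\sum_j(\zeta_j^++\zeta_j^-),\qquad\zeta_j^\pm=\max\big(0,\max_i(\pm Z_{ij})\big).\tag{18}$$

It satisfies $\ell\le\sum_{i\neq j}|Z_{ij}|$ and does not depend on the unperturbed part of the network. Appendix B shows that, for all $\mathcal T$,

$$\Gamma\le e^\ell.\tag{19}$$

Combining Eqs. (9), (17) and (19), we arrive at

$$\boxed{(\delta r)^2\le2e^\ell\,D^{b\|a}_{\rm KL}\,\langle\Delta r^2\rangle^a.}\tag{20}$$

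This is our second main result. It holds for every additive observable, observation time and amplitude. As we show in Sec. III B, the factor $e^\ell$ cannot be lowered for any $\ell$.

The correction is much smaller if the fluctuations are known in both steady states. For time-independent weights in Eq. (13), define the long-time limits $J=\lim\langle r\rangle/\mathcal T$ and $D=\lim\langle\Delta r^2\rangle/(2\mathcal T)$. Appendix B gives

$$|J^b-J^a|\le\cosh(\ell/4)\Big(\sqrt{2D^aH^b}+\sqrt{2D^bH^a}\Big),\tag{21}$$

where $H^\mu=\sum_{i\ne j}\big(\sqrt{W^b_{ij}}-\sqrt{W^a_{ij}}\big)^2p^\mu_j$ for $\mu=a,b$. This also reduces to Eq. (2) for weak perturbations. Its prefactor is optimal up to a factor $\sqrt2$, uniformly in $\ell$.

## II. Nonlinear mobility and diffusion

Consider overdamped particles with constant mobility matrix $\boldsymbol M$ at temperature $T$, subject to spatially periodic forces that may be nonconservative. An additional constant force $\boldsymbol\varphi$ changes the steady drift velocity from $\boldsymbol v^a$ to $\boldsymbol v^b$.

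We take the positions in the unit cell as the state and the displacement along a vector $\boldsymbol e$ as the observable. With $\boldsymbol\alpha=\boldsymbol M\boldsymbol\varphi$ and $\boldsymbol B=k_BT\boldsymbol M$, Eqs. (9) and (15) give, for long times,

$$\big[\boldsymbol e^T(\boldsymbol v^b-\boldsymbol v^a)\big]^2\le\langle\rho^2\rangle^a\,\frac{(\boldsymbol e^T\boldsymbol D^a\boldsymbol e)(\boldsymbol\varphi^T\boldsymbol M\boldsymbol\varphi)}{k_BT},\tag{22}$$

where $\boldsymbol D^a$ is the unperturbed diffusivity. This is our third main result. The bound of Refs. [2,20] on the differential mobility extends to arbitrary forces with the single static factor $\langle\rho^2\rangle^a$. This factor is $1+O(\varphi^2)$, even though the velocity generally has a quadratic correction.

In one dimension the factor can be eliminated. If a positive random variable $y$ lies in $[y_-,y_+]$ with $y_+/y_-\le e^s$, then $\langle(y_+-y)(y-y_-)\rangle\ge0$ implies the Kantorovich inequality

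$$\langle y^2\rangle\le(y_++y_-)\langle y\rangle-y_+y_-\le\cosh^2(s/2)\,\langle y\rangle^2.\tag{23}$$

For a potential $U$ of period $L$ with tilt $F$, the steady state is [21]

$$p(x)\propto\int_0^Ldz\,e^{[U(x+z)-U(x)-Fz]/k_BT}.$$

Changing $F$ to $F+\varphi$ multiplies the integrand by $e^{-\varphi z/k_BT}$. The values of $\rho$ therefore differ by at most a factor $e^{|\varphi|L/k_BT}$. Since $\langle\rho\rangle^a=1$, Eqs. (22) and (23) give

$$\boxed{\left|\frac{v^b-v^a}{\varphi}\right|\le\sqrt{\frac{MD^a}{k_BT}}\;\cosh\!\left(\frac{\varphi L}{2k_BT}\right).}\tag{24}$$

One measurement of the diffusivity thus confines the whole force-velocity curve, whatever the potential and tilt.

The exponential growth in Eq. (24) is necessary. Take $F=0$ and the sawtooth $U(x)=\varphi x$ on $[0,L)$, as a limit of smooth potentials, and set $s=\varphi L/k_BT$. The standard quadratures [21] give

$$D^a=Mk_BT\,\frac{s^2}{4\sinh^2(s/2)},\qquad v^b=\frac{2Mk_BT}{L}\tanh(s/2).$$

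The ratio of the two sides of Eq. (24) is $[\tanh(s/2)/(s/2)]^2$. It tends to one for weak forces and decays only algebraically for strong ones.

## III. Currents and thermodynamic inequalities

We now remove the activity from the FRI. Consider the steady states of two irreducible jump processes on the same network, in which every transition has a reverse. Let $r$ be a current, that is, Eq. (13) with $f=0$ and constant $d_{ij}=-d_{ji}$. We write $J_{ij}=q_{ij}-q_{ji}$, $F_{ij}=\ln(W_{ij}/W_{ji})$, and $\Delta S$ for the entropy production in units of $k_B$.

An arbitrary perturbation changes $F$ by $\phi_{ij}=Z_{ij}-Z_{ji}$. We denote by $r_\phi$ the current with weights $\phi$, which is the additional entropy flow caused by the perturbation.

Following the nonequilibrium conductance of Ref. [22], we assign to each edge

$$c_{ij}=\frac{q_{ij}-q_{ji}}{\ln(q_{ij}/q_{ji})}=\int_0^1ds\,q_{ij}^s\,q_{ji}^{1-s}\le\frac{q_{ij}+q_{ji}}2.$$

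We then define a symmetric bilinear form $G$ on antisymmetric weights by

$$G(d,d)=\min_\psi\sum_{i<j}c_{ij}(d_{ij}+\psi_i-\psi_j)^2.\tag{25}$$

The minimum is attained when $c_{ij}(d_{ij}+\psi_i-\psi_j)$ is divergence-free. In that case $G(d',d)=\sum_{i<j}d'_{ij}c_{ij}(d_{ij}+\psi_i-\psi_j)$ for every $d'$. For $d=F$, the choice $\psi=-\ln p$ gives the stationary currents $J_{ij}$, which are divergence-free. Hence, in either system,

$$\langle r\rangle=\mathcal T\,G(d,F),\qquad\Delta S=\mathcal T\,G(F,F).\tag{26}$$

The form $G$ is also dominated by the fluctuations [5,22,23],

$$2\mathcal T\,G(d,d)\le\langle\Delta r^2\rangle,\tag{27}$$

as we rederive in Appendix A.

The new step is to compare the two systems. The integral representation of $c_{ij}$ shows that $\Gamma^{-1}c^a_{ij}\le c^b_{ij}\le\Gamma c^a_{ij}$. By Eq. (25), $\Gamma^{-1}G^a\le G^b\le\Gamma G^a$ as quadratic forms. The difference $\delta G=G^b-G^a$ therefore lies between $\pm(\Gamma-1)G^a$, and polarization gives

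$$|\delta G(d,d')|\le(\Gamma-1)\sqrt{G^a(d,d)\,G^a(d',d')}.$$

By Eq. (26), $\delta r/\mathcal T=G^a(d,\phi)+\delta G(d,\phi)+\delta G(d,F^a)$. Bounding the last two terms and using Eq. (27), we find

$$\big|\delta r-\mathcal TG^a(d,\phi)\big|\le(\Gamma-1)\sqrt{\frac{\langle\Delta r^2\rangle^a}2}\left(\sqrt{\frac{\langle\Delta r_\phi^2\rangle^a}2}+\sqrt{\Delta S^a}\right).\tag{28}$$

We bound $G^a(d,\phi)$ by the Cauchy-Schwarz inequality and Eq. (27), and use Eq. (19). The result is

$$\boxed{|\delta r|\le\frac{e^\ell}2\sqrt{\langle\Delta r^2\rangle^a\langle\Delta r_\phi^2\rangle^a}+(e^\ell-1)\sqrt{\frac{\langle\Delta r^2\rangle^a\,\Delta S^a}2}.}\tag{29}$$

This is our fourth main result. Apart from $\ell$, it contains only current fluctuations and dissipation in the reference system. Both coefficients are optimal for every $\ell$ (Sec. III B). If a perturbed transition of a ring is made arbitrarily fast in both directions, the KL divergence diverges. The long-time form of Eq. (29) instead tends to a finite limit, set by the ring with the two states merged.

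Equation (28) also has consequences in linear response. Let a force of strength $\epsilon$ be conjugate to $r$, so that $\phi=\epsilon d$ and $\ell=|\epsilon|\ell_1$. Write $R=\partial_\epsilon J$ and $\sigma=\Delta S^a/\mathcal T$. Since $0\le G^a(d,d)\le D$, we obtain

$$-\ell_1\sqrt{\sigma D}\le R\le D+\ell_1\sqrt{\sigma D}.\tag{30}$$

In equilibrium, the upper bound is the equality $R=D$ of the fluctuation-dissipation theorem. A response above this value, or a negative response, has a minimal cost in dissipation.

If $r$ is the only driven current, with affinity $\mathcal A$, then $\sigma=\mathcal AJ$ and the TUR gives $\sigma\le\mathcal A^2D$. Consequently $|R|\le(1+\ell_1|\mathcal A|)D$ on any network, whatever its kinetics.

### A. Kinetic perturbations

A change of barriers has $Z_{ij}=Z_{ji}$, so the first term of Eq. (29) vanishes. For this case, there is also a bound that allows arbitrary time dependence. Let both systems have the same initial state, and let $r$ be given by Eq. (13) with antisymmetric $d$ and arbitrary $f$. Appendix A shows that

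$$(\delta r)^2\le2\rho_{\max}\sinh^2(Z_{\max}/2)\,\langle\Delta r^2\rangle^a\,\Delta S^b,\tag{31}$$

where $Z_{\max}=\sup|Z_{ij}(t)|$ and $\rho_{\max}=\sup\rho_j(t)\le\Gamma$.

For weak perturbations, this is the response TUR of Refs. [6,9,10], with the same constant. For a steady-state current and a uniform rescaling of all rates, we have $\rho=1$, $\delta r=(e^Z-1)\langle r\rangle^a$ and $\Delta S^b=e^Z\Delta S^a$. Equation (31) then reduces to the ordinary TUR at every amplitude.

### B. Demonstration: ring models

We first compare Eq. (9) with the earlier bounds. Take a stationary ring of three states with clockwise rates $1$ and counterclockwise rates $m^{-3}$. The perturbation multiplies the clockwise rates by $u>1$, so that $\rho=1$. The numbers $N_\pm$ of jumps in the two directions are independent Poisson variables, and we choose $r=N_++mN_-$. Then

$$\delta r=(u-1)\mathcal T,\qquad\langle\Delta r^2\rangle^a=(1+1/m)\mathcal T,\qquad C^{b\|a}=(u-1)^2\mathcal T.$$

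Equation (9) thus becomes an equality as $m\to\infty$. By contrast, the constant in Eq. (3) is $e^{(u-1)^2\mathcal T}-1$, and Eq. (1) reads

$$u-1\le\inf_{h>0}\frac{e^h-1-h+m^{-3}(e^{hm}-1-hm)+\Phi(u)}{h}.$$

For $h\le m^{-1/2}$, the last term contributes at least $\Phi(u)\sqrt m$. For larger $h$, the middle term contributes at least $m^{-5/2}(e^{\sqrt m}-1-\sqrt m)$. The right-hand side therefore diverges as $m\to\infty$.

We next show that the coefficients in Eqs. (20) and (29) are optimal. Take a ring of states $1,2,3$ with rates $\kappa e^{\pm\mathcal A/6}$ in the two directions. Attach a trap $0$ to state $1$, with $W_{10}=\eta$ and $W_{01}=1$. The perturbation is $Z_{10}=\ell-z$ and $Z_{21}=z$, with $0\le z<\ell$, and has size $\ell$.

In a steady state no current flows into the trap, so $p_1=W_{10}p_0$. The stationary probabilities do not depend on $\kappa$, and $\rho_1\to e^{\ell-z}$ as $\eta\to0$. We take $\mathcal T\to\infty$ first in each of the following cases.

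*The factor in Eq. (20).* Let $\mathcal A=0$ and $z>0$. For $\kappa\to\infty$, the transition $1\to2$ dominates both the cost and the KL divergence, and

$$\frac{C^{b\|a}}{2D^{b\|a}_{\rm KL}}\to\rho_1\frac{(e^z-1)^2}{2\Phi(e^z)}.$$

This tends to $e^\ell$ as $\eta\to0$ and $z\to0$. Since Eq. (9) is attained, the factor $e^\ell$ is optimal.

*The first coefficient in Eq. (29).* Let $\mathcal A=0$, so that $\Delta S^a=0$, and let $r$ be the net number of jumps $1\to2$. Then $r_\phi=zr$ up to a bounded term, and

$$\langle\Delta r^2\rangle^a\simeq\tfrac23\kappa p_1^a\mathcal T,\qquad\delta r\simeq\tfrac13\kappa zp^b_1\mathcal T\,[1+O(z)].$$

The ratio of $\delta r$ to $\frac12(\langle\Delta r^2\rangle^a\langle\Delta r_\phi^2\rangle^a)^{1/2}$ is $\rho_1[1+O(z)]$, which tends to $e^\ell$.

*The second coefficient in Eq. (29).* Let $z=0$ and take the same current. Now $r_\phi$ is bounded and $\delta r=(\rho_1-1)\langle r\rangle^a$. For $\mathcal A\to0^+$, we have $\langle r\rangle^a\simeq\frac13\kappa\mathcal Ap_1^a\mathcal T$ and $\Delta S^a=\mathcal A\langle r\rangle^a$, while the variance tends to the value above. The ratio of $\delta r$ to $(\langle\Delta r^2\rangle^a\Delta S^a/2)^{1/2}$ therefore tends to $\rho_1-1$, and then to $e^\ell-1$ as $\eta\to0$.

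## IV. Discussion

The higher cumulants in the FRI, and the exponential growth in the HCR inequality, come from treating the trajectory as a single random variable. An observable that is a sum of local terms only probes the statistics of short segments. For a Markovian reference, the relevant part of the likelihood ratio can be extracted exactly, and it grows additively in time.

Several ingredients have precedents. Differences of $\chi^2$ statistics of overlapping blocks appear in serial tests for Markov chains [24], and related projections appear in efficiency theory [25]. Equation (11) is the junction-tree factorization [26]. Comparison with an auxiliary process of prescribed fluxes underlies the proof of the TUR in Ref. [5]. Equation (A2) below is a form of the perturbation formula of Schweitzer [27], which is also the starting point of Ref. [17]. Farih [28] observed that, for additive observables, finite perturbations give no better lower bound on the variance than linear ones. Equation (9) addresses the opposite question and gives the best upper bound on the finite response.

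The results have definite limits. The reference process must be Markovian, so hidden variables have to be included in the state. Observables that couple distant times need long windows. The estimate $\Gamma\le e^\ell$ is established for time-independent rates, and it is exponential in the number of perturbed states. Since Eqs. (20) and (29) are sharp, bounds that scale well with the size of a many-body system will need further assumptions, for example on spatial correlations.

## Appendix A: Response and variance of jump processes

Let both systems have the same initial state. For the observable (13), let $V_j(t)$ solve the backward equation of the reference system,

$$-\partial_tV_j=f_j+\sum_iW^a_{ij}g_{ij},\qquad g_{ij}=d_{ij}+V_i-V_j,\qquad V_j(\mathcal T)=0.$$

Following $V_{x(t)}(t)$ along a trajectory gives the pathwise identity

$$r=V_{x(0)}(0)+\sum_{i\ne j}\int_0^{\mathcal T}g_{ij}\big(dN_{ij}-W^a_{ij}\delta_{x(t),j}\,dt\big).\tag{A1}$$

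Averaging it in $b$ and in $a$ and subtracting, we obtain

$$\delta r=\int_0^{\mathcal T}dt\sum_{i\ne j}g_{ij}\,(W^b_{ij}-W^a_{ij})\,p^b_j.\tag{A2}$$

In system $a$, the integrals in Eq. (A1) are orthogonal martingales, uncorrelated with the initial state. As in Refs. [7,8], this gives

$$\langle\Delta r^2\rangle^a\ge\int_0^{\mathcal T}dt\sum_{i\ne j}q^a_{ij}\,g_{ij}^2.\tag{A3}$$

*Higher-order response.* The function $g$ does not depend on the perturbation. Differentiating Eq. (A2) $n$ times and applying the Cauchy-Schwarz inequality with Eq. (A3) gives Eq. (16). Any prescribed $g$ is realized by $d=g$ and $f_j=-\sum_iW^a_{ij}g_{ij}$. For this choice $V=0$ and Eq. (A3) is an equality, so Eq. (16) is attained.

*Conductance bound.* If $d$ is antisymmetric, so is $g$. In a steady state, the integrand of Eq. (A3) is then

$$\sum_{i<j}(q_{ij}+q_{ji})(d_{ij}+V_i-V_j)^2\ge2G(d,d),$$

which proves Eq. (27).

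*Kinetic perturbations.* For symmetric $Z$ and antisymmetric $g$, the integrand of Eq. (A2) is $\sum_{i<j}g_{ij}(1-e^{-Z_{ij}})J^b_{ij}$. Hence

$$(\delta r)^2\le\langle\Delta r^2\rangle^a\int_0^{\mathcal T}dt\sum_{i<j}\frac{(1-e^{-Z_{ij}})^2(J^b_{ij})^2}{q^a_{ij}+q^a_{ji}}.$$

We use $q^b_{ij}+q^b_{ji}\le\rho_{\max}e^{Z_{ij}}(q^a_{ij}+q^a_{ji})$ and $e^Z(1-e^{-Z})^2=4\sinh^2(Z/2)$. The bound $c_{ij}\le(q_{ij}+q_{ji})/2$ gives

$$\int_0^{\mathcal T}dt\sum_{i<j}\frac{(J^b_{ij})^2}{q^b_{ij}+q^b_{ji}}\le\frac{\Delta S^b}2.$$

Together, these yield Eq. (31).

## Appendix B: Bounds from spanning trees

By the matrix-tree theorem [29], the steady state $\pi_j$ is proportional to the sum of the weights $w$ of all spanning trees directed toward $j$. The weight is the product of the rates in the tree, which contains exactly one transition out of each state other than $j$. The first estimate below follows the approach of Ref. [30].

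*Proof of Eq. (19).* Let $\ell_\pm=\sum_j\zeta_j^\pm$. Every tree directed toward $j$ satisfies

$$e^{-\ell_-+\zeta_j^-}\le w^b/w^a\le e^{\ell_+-\zeta_j^+}.\tag{B1}$$

For $\varrho_j=\pi^b_j/\pi^a_j$, this implies that, for all $j$ and $k$,

$$e^{-\ell+\zeta^-_j}\le\varrho_j/\varrho_k\le e^{\ell-\zeta^+_j}.\tag{B2}$$

Both allowed initial states obey $\pi^b_j/\varrho_{\max}\le p^b_j(0)\le\pi^b_j/\varrho_{\min}$. The evolution of $b$ preserves these inequalities, because it is linear, preserves positivity and leaves $\pi^b$ fixed. Thus $\varrho_j/\varrho_{\max}\le\rho_j(t)\le\varrho_j/\varrho_{\min}$ at all times. By Eq. (B2), both $\rho_j(t)$ and $q^b_{ij}/q^a_{ij}=\rho_j(t)e^{Z_{ij}}$ lie in $[e^{-\ell},e^\ell]$.

*Proof of Eq. (21).* Introduce a third stationary process $c$ with rates $W^c_{ij}=(W^a_{ij}W^b_{ij})^{1/2}$. Its tree weights are $(w^aw^b)^{1/2}$. The Cauchy-Schwarz inequality for the trees directed toward $j$ gives

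$$\pi^c_j\le\sqrt{\pi^a_j\pi^b_j}\;\frac{(\sum w^a\sum w^b)^{1/2}}{\sum(w^aw^b)^{1/2}}\le\cosh(\ell/4)\sqrt{\pi^a_j\pi^b_j},\tag{B3}$$

where the sums run over all rooted trees. The second step is Eq. (23) for $y=(w^b/w^a)^{1/2}$, averaged with weights $w^a$. By Eq. (B1), it applies with $s=\ell/2$.

Inserting Eq. (B3) into Eq. (14), the cost per unit time of $c$ relative to $a$ is at most $\cosh^2(\ell/4)H^b$. Relative to $b$, it is at most $\cosh^2(\ell/4)H^a$. We apply Eq. (9) to $J^c-J^a$ and to $J^c-J^b$ at long times and add the two bounds, which gives Eq. (21).

To assess the prefactor, take two states with $W^a_{21}=W^b_{12}=e^{-\ell/4}$ and $W^a_{12}=W^b_{21}=e^{\ell/4}$, and let $r$ be the time spent in state $2$. Then

$$J^b-J^a=\tanh(\ell/4),\qquad D^a=D^b=[2\cosh(\ell/4)]^{-3},\qquad H^a=H^b=4\sinh^2(\ell/8).$$

The ratio of the two sides of Eq. (21) is $\cosh(\ell/8)/\sqrt{\cosh(\ell/4)}$, which exceeds $1/\sqrt2$ for every $\ell$.
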